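\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\def\qed{\hfill\hbox{$\Box$}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}
\title{Co-prime tau functions and an exact integrability criterion for birational difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study birational mappings of any order and birational lattice equations of any dimension. We prove that the singularities of such an equation are confined if and only if it lifts to an equation with the Laurent property and a co-prime property. The tau functions can be chosen irreducible. This settles Hone's Laurentification conjecture in a strong form. We then prove that the algebraic entropy of every such equation, confining or not, is given by an explicit formula in finitely many singularity patterns. The formula yields a necessary and sufficient condition for zero entropy. If the singularities at zero and infinity are also confined, the condition is that one polynomial be a product of cyclotomic factors. In that case periodic boundary conditions of large period preserve both the co-prime property and the entropy.

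\texttt{MSC2020: 39A36, 37K10, 14E07}

\texttt{Keywords: singularity confinement, co-primeness, Laurent property, algebraic entropy}
\end{abstract}

\section{Introduction}

Two tests are widely used to decide whether a difference equation is integrable. The singularity confinement test \cite{GRP} follows a solution through a singularity and asks whether the lost information is recovered. The algebraic entropy test \cite{BV} asks whether the degrees of the general terms grow subexponentially. The two do not agree: the Hietarinta--Viallet mapping \cite{HV} passes the first and fails the second.

Kanki, Mada, Mase and Tokihiro \cite{KMMT} proposed co-primeness of the general terms as an algebraic form of confinement. Kanki, Mada and Tokihiro \cite{KMT} proved it for the discrete Toda equation under three boundary conditions, by showing that the tau functions are irreducible Laurent polynomials. Such proofs use the particular form of the equation, and they leave two general questions open.

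The first is whether confinement always comes from tau functions. Hone conjectured that every birational mapping with confined singularities lifts to a mapping with the Laurent property \cite{Hone,Hone2}; see also \cite{HKQ}. Many examples are known \cite{Viallet,HK,HKQ}.

The second is whether the singularities determine the entropy. Halburd \cite{Halburd} derived degree relations from singularity patterns, and the `express method' \cite{RGWM} keeps only their characteristic equation. That method was justified for confining second order mappings in \cite{MWRG}. Rigorous degree calculations for higher order mappings appear in \cite{BK,ASW,Takenawa}, and for certain lattice equations in \cite{Mase}. We know of no earlier proof that the relations always close, or that their characteristic equation has no spurious dominant root.

In this paper we answer both questions for all birational mappings and lattice equations. Theorem \ref{tauthm} constructs the tau functions and proves the converse. Theorem \ref{entthm} gives the entropy formula, with no confinement hypothesis. Theorem \ref{confthm} turns it into a finite test for strongly confined equations, and excludes intermediate degree growth for them. For mappings intermediate growth has been excluded in general by Hu \cite{Hu}, but his bound depends on the dimension and does not cover lattice equations. Theorem \ref{perthm} treats periodic boundary conditions.

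Several ideas come from earlier work. Following hypersurfaces as valuations permuted by the mapping is the viewpoint of Cantat and de Cornulier \cite{CdC}. Our tau functions are a version of the Cox construction, which was linked with cluster algebras in \cite{GHK}; tau functions attached to exceptional divisors appear in \cite{TT}. Factoring the iterates into recurring blocks goes back to \cite{BV,Viallet,HK}. Our determinant is an analogue of the kneading determinant of Milnor and Thurston \cite{MT}, and a power series equation for the entropy of a special family was found in \cite{BDJ}.

We now fix the setting. Let $\Bbbk$ be a field of characteristic zero and let $G=\Z^s$, $s\ge0$. Take variables $x_i$ indexed by $i=(a,p)\in\{1,\dots,d\}\times G$, and put
\[
R=\Bbbk[x_i],\qquad A=\Bbbk[x_i^{\pm}],\qquad K=\Bbbk(x_i).
\]
The group $G$ acts on $K$ by shifting $p$. A `monomial' is a unit of the Laurent polynomial ring. Irreducible polynomials are taken up to constant factors.

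\begin{Definition}
An `equation' is a field automorphism $\varphi$ of $K$ which maps $\Bbbk$ onto $\Bbbk$ and commutes with $G$. Its general terms are $x_i^t=\varphi^t(x_i)$, $t\in\Z$.
\end{Definition}
For $s=0$ this is a birational mapping in $d$ variables. We allow $\varphi$ and $G$ to act nontrivially on $\Bbbk$, so that non-autonomous equations are included. The equation is `autonomous' if they act trivially. For example, after a linear change of the lattice coordinates the discrete Toda equation reads
\begin{equation}\label{toda}
\varphi(V_n)=V_nI_{n+1}/I_n,\qquad \varphi(I_n)=I_n+\varphi(V_n)-\varphi(V_{n-1}).
\end{equation}

A `divisor' is a valuation $K^\times\to\Z$ of one of two kinds: a `finite' divisor $\ord_P$, where $P\in R$ is irreducible, or a divisor at infinity $-\deg_i$. Here $\deg_i h$ is the degree in $x_i$ of the numerator of $h$ minus that of the denominator. A finite divisor is `interior' if $P$ is not a variable. Let $\cD$ be the set of divisors and $\cD^\circ$ the set of interior ones. The group $G$ acts freely on $\cD$.

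If the initial data approach a generic point of a divisor $v$ at distance $\varepsilon$, then $\varphi^t h$ behaves as $\varepsilon^{v(\varphi^th)}$. These exponents form the singularity pattern of $v$, and the valuation $v\circ\varphi^t$ describes the state at time $t$. It is a divisor exactly when the limiting data at time $t$ again fill a hypersurface.

\begin{Definition}
The equation is `confined' if for every $v\in\cD^\circ$ there is $t\ge1$ with $v\circ\varphi^t\in\cD^\circ$. It is `strongly confined' if the same holds with $\cD$ in place of $\cD^\circ$.
\end{Definition}
The first notion tolerates singularities at $x_i=0,\infty$ which cannot be reached from any interior divisor.

\begin{Definition}
A `Laurentification' of $\varphi$ is an equation $\Phi$ in variables $y_j$ on the same lattice $G$, with a $G$-equivariant inclusion $K\subset\Bbbk(y_j)$, such that $\Phi|_K=\varphi$, every $x_i$ is a monomial in the $y_j$, and $\Phi^t(y_j)\in\Bbbk[y^\pm]$ for all $j$ and all $t\in\Z$.

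A `persistent factor' of a family $\{h_j^t\}$ is an irreducible non-monomial polynomial which, for every $t\ge1$, divides the numerator or the denominator of some $h_j^t$.
\end{Definition}
Absence of persistent factors is a weak form of the co-prime property of \cite{KMMT,KMT}.

For $h=f/f'$ in lowest terms put $\|h\|=\sum_i\max(\deg_if,\deg_if')$, and let $d_t=\sum_{a}\|x_{(a,0)}^t\|$. Give $\ord_P$ the weight $|\ord_P|=\|P\|$, and each divisor at infinity the weight $1$. With $[n]_+=\max(n,0)$, counting zeros and poles in each variable gives
\begin{equation}\label{height}
\|h\|=\sum_{v\in\cD}|v|\,[v(h)]_+=\sum_{v\in\cD}|v|\,[-v(h)]_+ .
\end{equation}

\begin{Lemma}\label{deglemma}
We have $\|\varphi^th\|\le d_t\|h\|$.
\end{Lemma}
\textbf{Proof}\;\;
Let $e_i=\max(\deg_if,\deg_if')$. For every $v\in\cD$,
\[
[-v(\varphi^th)]_+-v(\varphi^tf')=\max\{-v(\varphi^tf),-v(\varphi^tf')\}\le\sum_ie_i[-v(x_i^t)]_+ .
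\]
Multiply by $|v|$, sum over $v$ and use \eqref{height}.\qed

Hence $d_{t+n}\le d_td_n$, and $\lambda=\lim_{t\to\infty}d_t^{1/t}\ge1$ exists. Since $x_i^t$ involves $O(t^s)$ variables, $d_t$ agrees with the usual degree up to a polynomial factor, which is bounded if $s=0$. Thus $\log\lambda$ is the algebraic entropy.

\begin{Lemma}\label{return}
Let $\psi$ be an equation, and write $\psi^{-1}(x_i)=a_i/b_i$ in lowest terms in $R$. For a finite divisor $v$, the valuation $v\circ\psi$ is a finite divisor if and only if
\[
v(\psi x_i)\ge0\quad\mbox{and}\quad v(\psi b_i)=0\quad\mbox{for all } i.
\]
It is then interior if and only if $v(\psi x_i)=0$ for all $i$. In particular $v\circ\psi\in\cD^\circ$ for all $v\in\cD$ outside finitely many $G$-orbits.
\end{Lemma}
\textbf{Proof}\;\;
If $v\circ\psi=\ord_{P'}$, then $v(\psi x_i)\ge0$. Also $\ord_{P'}(a_i/b_i)=v(x_i)\ge0$, so $P'$ does not divide $b_i$.

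Conversely, suppose the conditions hold. Then $v\circ\psi\ge0$ on $R$, and the prime ideal $\mathfrak p=\{f\in R\mid v(\psi f)>0\}$ contains no $b_i$. Hence $\psi^{-1}(R)\subset R_{\mathfrak p}$. If $f\in R$ and $v(f)=0$, then $\psi^{-1}f$ is a unit of $R_{\mathfrak p}$. So $R_{\mathfrak p}$ is the whole valuation ring of $v\circ\psi$. Therefore $\mathfrak p$ has height one, and it is principal because $R$ is a unique factorization domain. The last two assertions follow at once.\qed

\begin{Lemma}\label{strong}
A strongly confined equation is confined. Moreover, for each finite divisor $v$, some $v\circ\varphi^t$ with $t\ge1$ is a finite divisor.
\end{Lemma}
\textbf{Proof}\;\;
The orbit of $v\in\cD$ returns to $\cD$ infinitely often. If no return is interior, then two returns lie in the same $G$-orbit. In that case $v\circ\varphi^m$ is a shift of $v$ for some $m\ge1$, and it is interior or finite whenever $v$ is.\qed

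\section{Co-prime property and entropy of birational equations}

\subsection{Tau functions}

Call an irreducible polynomial $P$ `cyclic' if $\ord_P\circ\varphi^m$ is a shift of $\ord_P$ for some $m\ge1$. Such a factor may recur forever, as it does for a periodic mapping.

\begin{Theorem}\label{tauthm}
The following conditions on an equation $\varphi$ are equivalent.
\begin{itemize}
\item[(a)] It is confined.
\item[(b)] It has a Laurentification whose general terms have no persistent factor.
\end{itemize}
If $s=0$, they are also equivalent to the following one.
\begin{itemize}
\item[(c)] The family formed by the $x_i^t$ and the Jacobians $J^t=\det(\partial x_i^t/\partial x_j)$ has no persistent factor.
\end{itemize}
When these conditions hold, the Laurentification $\Phi$ can be chosen so that:
\begin{itemize}
\item[(A)] Every general term of $\Phi$ is a monomial or an irreducible Laurent polynomial.
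\item[(B)] There are a constant $N_0$ and finitely many $G$-orbits of cyclic polynomials such that two general terms of $\Phi$, or of $\varphi$, at distance greater than $N_0$ in $\Z\times G$ have no common irreducible factor other than these polynomials and the variables.
\item[(C)] If $s=0$, then $\Phi$ and $\varphi$ have the same entropy.
\end{itemize}
\end{Theorem}
\textbf{Proof of theorem \ref{tauthm}}\;\;
Assume (a). Put
\[
\cS=\{v\circ\varphi^t\mid v\in\cD^\circ,\ t\in\Z\},\qquad \cH=\cS\setminus\cD^\circ .
\]
The group $G$ acts freely on $\cS$. We shall introduce one tau function for each element of $\cH$.

\begin{Lemma}\label{hidden}
The set $\cH$ has finitely many $G$-orbits.
\end{Lemma}
\textbf{Proof of lemma \ref{hidden}}\;\;
By lemma \ref{return}, the sets
\begin{equation}\label{Epm}
E_\pm=\{v\in\cD^\circ\mid v\circ\varphi^{\pm1}\notin\cD^\circ\}
\end{equation}
have finitely many orbits, say $n_\pm$. Let $U_\pm\subset K^\times/\Bbbk^\times$ consist of the functions of order zero along $\cD^\circ\setminus E_\pm$. It is a free $\Z[G]$-module of rank $d+n_\pm$. Composition with $\varphi$ is a bijection from $\cD^\circ\setminus E_+$ to $\cD^\circ\setminus E_-$. Hence $\varphi(U_-)=U_+$ and $n_+=n_-$.

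For $v\in E_+$ let $\ell(v)$ be the time of first return to $\cD^\circ$. The map $v\mapsto v\circ\varphi^{\ell(v)}$ is a $G$-equivariant injection from $E_+$ to $E_-$, so it is a bijection. Thus interior divisors also return in negative time, and
$\cH=\{v\circ\varphi^t\mid v\in E_+,\ 0<t<\ell(v)\}$.\qed

It follows that $\dv h=\sum_{v\in\cS}v(h)[v]$ is a finite sum for $h\in K^\times$. Let $\varphi$ act on the free abelian group $\Z\cS$ by $\varphi[v]=[v\circ\varphi^{-1}]$, and let $G$ act in the same way. Then $\dv$ is equivariant. Put $\Cl=\Z\cS/\dv K^\times$. Unique factorization in $A$ shows that
\begin{equation}\label{class}
\Cl=\Z\cH/\dv A^\times .
\end{equation}

\begin{Lemma}\label{lift}
There are a free $\Z[G]$-module $F$ of finite rank, a $\Z[G]$-linear automorphism $\theta$ of $F$ and a $\Z[G]$-linear surjection $\pi:F\to\Cl$ with $\pi\theta=\varphi\pi$. If $s=0$, we may take $\theta$ of spectral radius at most $\lambda$.
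\end{Lemma}
\textbf{Proof of lemma \ref{lift}}\;\;
Lift the automorphisms $\varphi$ and $\varphi^{-1}$ of $\Cl$ to endomorphisms $\alpha$ and $\beta$ of the free module $\Z\cH$. On $F=\Z\cH\oplus\Z\cH$ let $\pi(m,n)$ be the class of $m$. As in Whitehead's lemma, put
\[
\theta(m,n)=(\alpha m+n-\alpha\beta n,\ \beta n-m).
\]
This is $(m,n)\mapsto(n,\beta n-m)$ followed by $(m,n)\mapsto(m-\alpha n,n)$, so it is invertible. Clearly $\pi\theta=\varphi\pi$.

For $s=0$ we make another choice. Let $e\ge1$ annihilate the torsion of $\Cl$, and let $Y$ be the free abelian group on the finite set $\Cl/e\Cl$. Let $F\subset\Cl\oplus Y$ consist of the pairs whose components have the same image in $\Cl/e\Cl$. It is finitely generated and maps onto $\Cl$. It is torsion-free because $e\Cl$ is. The automorphism $\theta$ induced by $\varphi$ has finite order on $Y$, so it remains to bound the growth on $\Cl$.

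Let $v\in\cH$ and fix $h$ with $v(h)\ne0$. Either $v\circ\varphi^{-t}$ lies in the finite set $\cH$, or it equals some $\ord_P$. In the second case $P$ occurs in $\varphi^th$, so $\|P\|\le d_t\|h\|$. The class of $[\ord_P]$ is $-\sum_{v'\in\cH}v'(P)[v']$, and $v'(P)=O(\|P\|)$ by lemma \ref{deglemma}. Hence $\varphi^t$ has norm $O(d_t)$ on $\Cl\otimes\mathbb R$.\qed

\paragraph{Construction of $\Phi$:}
Lift $\pi$ to a $\Z[G]$-linear map $\delta:F\to\Z\cH$. In the group algebra $K[F]$, with basis $y^e$ $(e\in F)$, define
\[
\dv(hy^e)=\dv h+\delta e\qquad(h\in K^\times).
\]
Let $X\cong\Z[G]^d\oplus F$ be the multiplicative group generated by the $x_i$ and the $y^e$. By \eqref{class}, the map $\dv:X\to\Z\cH$ is surjective, so $X\cong W\oplus\Z\cH$ with $W$ its kernel. Add to $F$ a copy of $\Z\cH$ on which $\theta=1$, $\pi=0$ and $\delta=0$. This replaces $W$ by $W\oplus\Z\cH$, so we may assume that $W$ is free.

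Choose equivariantly elements $\tau_v\in X$ with $\dv\tau_v=[v]$ for $v\in\cH$. Let the $u_j$ be all the shifts of a basis of $W$. Then the $\tau_v$ and the $u_j$ are independent variables whose Laurent polynomial ring is $B=A[F]$, and
\begin{equation}\label{subst}
x_i=(\mbox{a monomial in the }u_j)\cdot\prod_{v\in\cH}(\tau_v)^{v(x_i)} .
\end{equation}

The map $\varphi\delta-\delta\theta$ takes values in $\dv K^\times$. Since $F$ is free, it equals $\dv\circ\, c$ for a $G$-equivariant homomorphism $c:F\to K^\times$. Define
\[
\Phi(hy^e)=\varphi(h)\,c(e)\,y^{\theta e}.
\]
This gives an automorphism of $K[F]$, and hence an equation in the variables $\tau_v,u_j$ which extends $\varphi$. By construction $\dv\circ\,\Phi=\varphi\circ\dv$. Therefore
\begin{equation}\label{divs}
\dv\Phi^t(u_j)=0,\qquad \dv\Phi^t(\tau_v)=[v\circ\varphi^{-t}]\qquad(t\in\Z).
\end{equation}

\paragraph{Proof of (A) and (b):}
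Primes of $A$ remain prime in $B$. So the factorization of $hy^e$ in $B$ is given by the part of its divisor supported on $\cD^\circ$. By \eqref{divs}, $\Phi^t(u_j)$ is a monomial. The term $\Phi^t(\tau_v)$ is a monomial times $P$ if $v\circ\varphi^{-t}=\ord_P\in\cD^\circ$, and a monomial otherwise. This proves the Laurent property and (A). If $t\ge1$ is a time at which $\ord_P\circ\varphi^t\in\cD^\circ$, then $P$ divides no term at time $t$. This proves (b).

\paragraph{Proof of (B):}
The group $\Gamma=\Z\times G$ acts on the general terms and on $\cS$. Choose one variable in each $G$-orbit, for both equations. Let $Z\subset\cS$ be the union of the supports of their divisors; it is a finite set.

Suppose that a non-monomial irreducible $P$ occurs in $\gamma h$ and in $\gamma'h'$, where $h,h'$ are chosen variables and $\gamma,\gamma'\in\Gamma$. Then $\ord_P\circ\gamma$ and $\ord_P\circ\gamma'$ lie in $Z$. If the $\Gamma$-orbit of $\ord_P$ is free, these two elements determine $\gamma^{-1}\gamma'$, which is therefore bounded. Otherwise $P$ is cyclic, and its $\Gamma$-orbit is a finite union of $G$-orbits. Only finitely many $\Gamma$-orbits meet $Z$, so (B) follows.

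\paragraph{Proof of (C):}
An invertible monomial change of variables does not affect the entropy, so we may use the variables $x,y$. We have
\[
\Phi^t(y^e)=y^{\theta^te}\prod_{n=0}^{t-1}\varphi^{t-1-n}\bigl(c(\theta^ne)\bigr).
\]
By lemmas \ref{deglemma} and \ref{lift}, its degree is $O((\lambda+\epsilon)^t)$ for every $\epsilon>0$. The other general terms are the $x_i^t$, so the entropy is $\log\lambda$.

\paragraph{Proof that (b) implies (a):}
Let $\Phi$ be any Laurentification as in (b), and put $B=\Bbbk[y^\pm]$. Since the $x_i$ are monomials, $B$ is a free $A$-module. By going-down, a height one prime of $B$ contracts to a prime of $A$ of height at most one. So an interior divisor of $B$ restricts on $K$ to zero or to a positive multiple of an interior divisor.

Let $\ord_P\in\cD^\circ$. As $P$ is not a unit of $B$, some interior divisor $v$ of $B$ restricts to a positive multiple of $\ord_P$. By (b) there is $t\ge1$ with $v(\Phi^ty_j)=0$ for all $j$. The denominators of the $\Phi^{-t}y_j$ are monomials. Lemma \ref{return} for $\Phi^t$ therefore shows that $v\circ\Phi^t$ is interior. Restricting to $K$ gives $\ord_P\circ\varphi^t\in\cD^\circ$.

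\paragraph{Equivalence of (a) and (c):}
Let $v\in\cD^\circ$, and suppose $v(x_i^t)=0$ for all $i$. This is necessary for $v\circ\varphi^t$ to be interior. If it is interior, then $\varphi^t$ is an isomorphism between the local rings of two hypersurfaces. So the $dx_i^t$ form a basis of the differentials along $v$, and $v(J^t)=0$. Conversely, if $v(J^t)=0$, the map $x\mapsto x^t$ is \'etale at the generic point of $v$. The image is then a hypersurface of the torus. Theorem \ref{tauthm} is proved.\qed

If $\varphi$ preserves a volume form with monomial density, then $J^t$ is a monomial in $x$ and $x^t$, and it can be dropped from (c). In general it cannot. Consider $(x,y)\mapsto(x+1,xy+1)$. For $t\ge0$ the term $y^t$ is linear in $y$ with leading coefficient $J^t=x(x+1)\cdots(x+t-1)$, and it is a positive constant at each root of $J^t$. So these terms and the $x+t$ are irreducible and pairwise co-prime. But $x+1$ is a persistent factor in (c), and the mapping is not confined.

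The co-prime condition cannot be dropped from (b) either, as the next proposition shows. Its proof is in the appendix.

\begin{Proposition}\label{all}
Every birational mapping $(s=0)$, confined or not, has a Laurentification.
\end{Proposition}

\subsection{Arbitrary singularities}

Now let $\varphi$ be any equation. Let $\Sigma$ be the set of irreducible polynomials $Q$ for which $\ord_Q\circ\varphi$ is not a finite divisor. These define the hypersurfaces on which $\varphi$ has a pole or loses a degree of freedom. By lemma \ref{return}, $\Sigma$ has finitely many $G$-orbits. Let $Q_1,\dots,Q_r$ represent them. Writing $\Z[G]=\Z[w_1^\pm,\dots,w_s^\pm]$, define the $r\times r$ `pattern matrix'
\begin{equation}\label{M}
M(z,w)=\sum_{t\ge0}M_tz^t,\qquad (M_t)_{jk}=\sum_{g\in G}\ord_{gQ_k}(\varphi^tQ_j)\,w^g .
\end{equation}
Note that $M_0$ is the identity. If $r=0$ we set $\det M=1$.

Put $m_t=1+\sum_{v,h}|v(\varphi^th)|$. Here $v$ runs over the $\ord_Q$ with $Q\in\Sigma$ and the divisors at infinity, and $h$ runs over the $Q_j$ and the $x_{(a,0)}$. Let
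\[
\mu=\limsup_{t\to\infty}m_t^{1/t}
\]
be the growth rate of the multiplicities. By shift invariance, $M$ and $\mu$ are read off from the patterns of only $r+d$ divisors. The series $M$ converges when $|z|<1/\mu$ and $w$ lies on the unit torus $|w_1|=\dots=|w_s|=1$.

\begin{Theorem}\label{entthm}
For every equation,
\begin{equation}\label{formula}
\lambda=\max\Bigl(\{\mu\}\cup\bigl\{\,|z|^{-1}\ \big|\ |z|<1/\mu,\ \det M(z,1)=0\bigr\}\Bigr).
\end{equation}
In particular, the entropy is zero if and only if $\mu=1$ and $\det M(z,1)$ has no zero in the open unit disc.

Moreover, $\det M(z,w)\ne0$ when $|z|<1/\lambda$ and $w$ lies on the unit torus. If $\lambda>\mu$, then $d_t\asymp t^\nu\lambda^t$ for an integer $\nu\ge0$.
\end{Theorem}
For birational mappings with $\lambda>\mu$, the last assertion gives the integrality of the exponent conjectured by Silverman \cite{Silverman}.

\medskip\noindent
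\textbf{Proof of theorem \ref{entthm}}\;\;
The forward orbit of a finite divisor consists of finite divisors until it first meets $\Sigma$. For $t\ge0$ let $\sigma_j^t$ be the irreducible polynomial whose orbit first meets $\Sigma$ at time $t$, and meets it in $Q_j$. It is unique because $\varphi$ is invertible. If there is none, put $\sigma_j^t=1$. The nonconstant polynomials $g\sigma_j^t$ are distinct for distinct $(g,j,t)$, and $\sigma_j^0=Q_j$.

We write $K^\times/\Bbbk^\times$ additively as a $\Z[G]$-module, and regard $Q=(Q_j)$ and $\sigma^t=(\sigma_j^t)$ as column vectors.

\paragraph{The upper bound:}
Fix $t\ge0$. If $P=g\sigma_k^n$ with $n\le t$, then
\[
\ord_P(\varphi^th)=\ord_{gQ_k}(\varphi^{t-n}h).
\]
For any other $P$, the valuation $\ord_P\circ\varphi^t$ is a finite divisor outside $\Sigma$. Such a $P$ occurs neither in $\varphi^tQ_j$ nor in the denominator of $x_i^t$. Hence
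\begin{equation}\label{fact}
\varphi^tQ=\sum_{n=0}^tM_{t-n}\,\sigma^n .
\end{equation}
Let $S(z)$, $b(z)$, $c(z)$ and $e(z)$ be the generating functions of
\begin{align*}
S_{j,t}&=\|\sigma_j^t\|, & b_{j,t}&=\sum_i\deg_i(\varphi^tQ_j),\\
c_{j,t}&=\sum_{a,g}\bigl[-\ord_{gQ_j}(x_{(a,0)}^t)\bigr]_+, & e_t&=\sum_{a,i}\bigl[\deg_ix_{(a,0)}^t\bigr]_+ ,
\end{align*}
where $S$ and $b$ are columns and $c$ is a row. Applying the $G$-invariant homomorphism $\sum_i\deg_i$ to \eqref{fact} gives $b(z)=M(z,1)S(z)$. Counting the poles of the $x_{(a,0)}^t$ by \eqref{height} gives $\sum_td_tz^t=c(z)S(z)+e(z)$. Therefore
\begin{equation}\label{gen}
\sum_{t\ge0}d_tz^t=c(z)\,M(z,1)^{-1}\,b(z)+e(z).
\end{equation}
The series $b,c,e,M$ converge for $|z|<1/\mu$. So $\lambda$ is at most the right hand side of \eqref{formula}.

\paragraph{The lower bound:}
By \eqref{height} and lemma \ref{deglemma} we have $m_t=O(d_t)$, so $\mu\le\lambda$. A zero of $\det M$ could in principle cancel in \eqref{gen}. We exclude zeros in $|z|<1/\lambda$ by computing $M^{-1}$.

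If $P\notin\Sigma$, then $\ord_P\circ\varphi=\ord_{P'}$ for some $P'$, and $P'=\sigma_j^t$ exactly when $P=\sigma_j^{t+1}$. So $\varphi(\sigma_j^t)$ and $\sigma_j^{t+1}$ differ only by factors from $\Sigma$. That is,
\begin{equation}\label{L}
\varphi\,\sigma^t=\sigma^{t+1}+L_tQ
\end{equation}
for a matrix $L_t$ over $\Z[G]$, whose coefficients are the orders $\ord_{gQ_k}(\varphi\sigma_j^t)$. By induction,
\[
\sigma^t=\varphi^tQ-\sum_{n=0}^{t-1}L_n\,\varphi^{t-1-n}Q .
\]
For $t\ge1$ the left hand side has no factor in $\Sigma$. Taking orders along $\Sigma$ gives $M_t=\sum_{n<t}L_nM_{t-1-n}$, which means
\begin{equation}\label{inverse}
\Bigl(1-z\sum_{t\ge0}L_tz^t\Bigr)M(z,w)=1 .
\end{equation}

Now $\sigma_j^t$ divides the numerator of $\varphi^tQ_j$. By \eqref{height} and lemma \ref{deglemma}, the absolute values of the coefficients in row $j$ of $L_t$ have sum at most
\[
2\|\varphi\sigma_j^t\|\le2d_1\|\sigma_j^t\|\le2d_1\|Q_j\|\,d_t .
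\]
So both factors in \eqref{inverse} converge when $|z|<1/\lambda$ and $w$ lies on the unit torus. Hence $M(z,w)$ is invertible there, and \eqref{formula} follows.

\paragraph{The case of $\lambda>\mu$:}
The function \eqref{gen} is meromorphic beyond its circle of convergence. Let $\nu+1$ be the highest order of a pole on that circle. Then $d_t=t^\nu\lambda^t(\rho(t)+o(1))$, where $\rho(t)=\sum_{k=1}^q\rho_k\zeta_k^t$ with nonzero $\rho_k$ and distinct $\zeta_k$ of modulus one. By the Vandermonde determinant, $\max_{0\le n<q}|\rho(t+n)|$ has a positive lower bound. Since $d_{t+n}\le d_nd_t$, we obtain $d_t\asymp t^\nu\lambda^t$.\qed

\subsection{Strongly confined singularities}

Suppose that $\varphi$ is strongly confined. By lemma \ref{strong} there is a first time $\ell_k\ge1$ at which $\ord_{Q_k}\circ\varphi^{\ell_k}$ is again a finite divisor. Let $\overline M$ be obtained from $M$ by keeping only the terms with $t<\ell_k$ in column $k$. Put
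\[
\chi(z,w)=\det\overline M(z,w)\in\Z[z,w^\pm].
\]
This polynomial is found by a finite computation, and $\chi(0,w)=1$.

\begin{Theorem}\label{confthm}
Let $\varphi$ be strongly confined.
\begin{itemize}
\item[(A)] The number $\lambda$ is the maximum of $1$ and the $|z|^{-1}$ with $\chi(z,1)=0$. In particular it is an algebraic integer.
\item[(B)] The series $\sum d_tz^t$ is rational, and $d_t\asymp t^\nu\lambda^t$ for an integer $\nu\ge0$.
\item[(C)] The entropy is zero if and only if $\chi(z,w)$ is, up to a sign and a monomial, a product of cyclotomic polynomials evaluated at monomials $z^mw^g$.
\end{itemize}
\end{Theorem}
Rationality of the degree series and algebraicity of $\lambda$ were conjectured in \cite{BV}. They fail for general birational mappings \cite{BDJK}. For strongly confined mappings they reflect the familiar linear action on a Picard group; the theorem extends them to lattice equations.

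\medskip\noindent
\textbf{Proof of theorem \ref{confthm}}\;\;
By lemma \ref{return} the times of first return to $\cD$ are bounded, say by $T$. So the set $\{v\circ\varphi^t\mid v\in\cD,\ t\ge0\}$ is already obtained with $t<T$. A given $h\in K^\times$ therefore has nonzero value at only finitely many of its elements.

Fix $v\in\cD$. If the valuations $v\circ\varphi^t\circ g$ $(t\ge0,\ g\in G)$ are distinct, only finitely many of them are nonzero on $h$. Otherwise $v\circ\varphi^m$ is a shift of $v$ for some $m\ge1$, and the pattern of $v$ is periodic up to a shift. Hence $m_t$ and the coefficients of $b$, $c$, $e$ and $M(z,1)$ are eventually periodic. So $\mu=1$, and \eqref{gen} is rational. The last paragraph of the previous proof now applies and gives (B).

From time $\ell_k$ on, the orbit of $\ord_{Q_k}$ consists of finite divisors, and contributes nothing to $M$, until it meets $\Sigma$ again. If it never does, column $k$ of $M$ equals that of $\overline M$. If it does so at time $n$ in $gQ_j$, the two columns differ by $z^nw^{-g}$ times column $j$ of $M$.

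Thus $M(1-\Pi)=\overline M$, where each column of $\Pi$ is zero or has a single entry $z^nw^{-g}$ with $n\ge1$. The determinant of $1-\Pi$ is a product of factors $1-z^mw^{g}$ with $m\ge1$, one for each cycle of $\Pi$. So $\chi$ and $\det M$ have the same zeros with $|z|<1$ and $w$ on the unit torus. Theorem \ref{entthm} gives the formula in (A). The reciprocal roots of $\chi(z,1)$ are algebraic integers, and so are their moduli.

Suppose $\lambda=1$. By theorem \ref{entthm}, $\chi$ has no zero with $|z|<1$ and $w$ on the unit torus. Since $\chi(0,w)=1$, Jensen's formula shows that the mean of $\log|\chi|$ over $|z|=|w_1|=\dots=|w_s|=1$ is zero. By Boyd's theorem \cite{Boyd}, a polynomial with integer coefficients for which this mean is zero has the form stated in (C). Conversely, if $\chi$ has that form, all roots of $\chi(z,1)$ have modulus one, and $\lambda=1$ by (A).\qed

As an illustration, take the lattice equation of \cite{KMT2}, with $\kappa\ge2$ even:
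\[
x_p^{t+1}=-x_{p-1}^{t-1}+(x_p^t)^{-\kappa}+(x_{p-1}^t)^{-\kappa}.
\]
A zero is followed by two poles of order $\kappa$ and then by a zero, while an isolated pole simply travels. Hence $\chi=1-\kappa z(1+w^{-1})+z^2w^{-1}$ and $\lambda=\kappa+\sqrt{\kappa^2-1}$.

For the Toda equation \eqref{toda} we have $\Sigma=\{I_n\}$. A zero of $I_0$ is followed by simple poles of $I_0$ and $I_1$, and then by a zero of $I_1$. This pattern gives the cyclotomic product $(1-z)(1-zw^{-1})$. Its four terms correspond to the four tau functions in the usual expression for $I_n^t$.

\subsection{Periodic boundary}

Let $\varphi$ be an autonomous equation with $s\ge1$. Identify $x_{(a,p)}$ with $x_{(a,p')}$ whenever $p\equiv p'$ modulo $N$, and let $\varphi_N$ be the resulting mapping in $dN^s$ variables.

\begin{Theorem}\label{perthm}
For all sufficiently large $N$ the following hold.
\begin{itemize}
\item[(A)] If $\varphi$ is confined, so is $\varphi_N$. Hence $\varphi_N$ has irreducible tau functions and the co-prime property of theorem \ref{tauthm}.
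\item[(B)] If $\varphi$ is strongly confined, so is $\varphi_N$, and the two have the same entropy.
\end{itemize}
\end{Theorem}
\textbf{Proof}\;\;
Let $T$ bound the times of first return to $\cD^\circ$, and in case (B) also the $\ell_k$. List the functions that occur in lemma \ref{return} for $\psi=\varphi^t$ with $|t|\le T$, together with the $\varphi^tQ$ for $Q\in\Sigma$ and $0\le t\le T$. The list is finite up to shifts.

Each listed function, and each identity expressing it as a composition, involves only variables in a box of bounded size. For large $N$ the identification $f\mapsto\bar f$ is injective on the variables of any box three times as large. Hence $\varphi_N$ is birational, and the $\bar f$ are the corresponding functions for $\varphi_N$. Fractions remain in lowest terms, and irreducible factors remain irreducible. Two factors have the same image only if they differ by a shift in $NG$. So for a listed function $f$ and a factor $P$ of any listed function,
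\begin{equation}\label{fold}
\ord_{\bar P}(\bar f)=\sum_{g\in NG}\ord_{gP}(f),
\end{equation}
and at most one term is nonzero.

Now apply lemma \ref{return}. For such a factor $P$ and $1\le t\le T$, the valuation $\ord_{\bar P}\circ\varphi_N^t$ is a finite, or an interior, divisor exactly when $\ord_P\circ\varphi^t$ is. Every other finite divisor of the periodic system goes to an interior divisor in one step. This proves (A).

Every divisor is interior in at least one of the coordinate systems $x_i$ and $(x_i-1)/(x_i-2)$. By lemma \ref{strong}, strong confinement is therefore equivalent to confinement in both systems. So it passes to $\varphi_N$ by (A).

The set $\Sigma$ for $\varphi_N$ is the image of the one for $\varphi$, with the same times $\ell_k$. By \eqref{fold}, its truncated pattern matrix is the block circulant matrix defined by $\overline M(z,w)$. Its determinant is
\[
\prod_{w_1^N=\dots=w_s^N=1}\chi(z,w).
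\]
No factor vanishes for $|z|<1/\lambda$, by theorem \ref{entthm}, and one factor is $\chi(z,1)$. Theorem \ref{confthm} (A) shows that the entropies agree.\qed

\section{Concluding remarks and discussions}

We have shown that confinement is equivalent to the existence of co-prime tau functions with the Laurent property. Their irreducibility needs no induction adapted to the equation, since each tau function is attached to a single valuation. For mappings, a lift with the Laurent property alone always exists, so the co-prime condition emphasized in \cite{KMMT,KMT} is the part which detects confinement.

Co-primeness does not force zero entropy. The entropy is decided by the exponents with which the common factors occur, through formula \eqref{formula}. That formula uses only singularities of codimension one, and only finitely many of them. This holds even for lattice equations, whose space of initial data has infinite dimension.

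Some questions remain. When the patterns are infinite, formula \eqref{formula} is exact but is not a finite algorithm. We have not excluded intermediate growth for lattice equations which are not strongly confined. Theorem \ref{perthm} concerns periodicity along the initial surface of an explicit evolution. The periodic Toda equation of \cite{KMT} is defined implicitly, and falls under theorems \ref{tauthm} and \ref{entthm} as a mapping in its own right. Finally, it would be interesting to know when the equation for the tau functions can be chosen bilinear.

\appendix
\section{Appendix: Proof of proposition \ref{all}}

We add two variables which vanish so fast after a singularity that they absorb all poles.

The sets $E_\pm$ of \eqref{Epm} are finite. Let $h_\pm$ be the products of the corresponding polynomials, and put $f=h_+$ and $f'=\varphi(h_-)$. For a valuation $v$ we have $v(f)=v(f')=0$ if both $v$ and $v\circ\varphi$ are interior divisors. We have $v(f)=1$ if $v\in E_+$, and $v(f')=1$ if $v\circ\varphi\in E_-$.

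The matrix $H=\left(\begin{smallmatrix}0&1\\-1&3\end{smallmatrix}\right)$ has eigenvalues $\omega^{\pm1}$ with $\omega>1$, and positive eigenvectors $e_+=(1,\omega)$ and $e_-=(\omega,1)$. Let $l_+,l_-$ be the dual basis. Choose $a,b\in\Z^2$ such that $\eta(v)=v(f)a-v(f')b$ satisfies
\[
l_+(\eta(v))>0\ \mbox{ if }v\in E_+,\qquad l_-(\eta(v))<0\ \mbox{ if }v\circ\varphi\in E_- .
\]
This is possible because these are finitely many open homogeneous conditions, and they hold for $(a,b)=(e_+,e_-)$.

For an integer $N\ge1$, extend $\varphi$ to an automorphism of $K(y_1,y_2)$ by
\[
\Phi(y_k)=y_1^{(H^{2N})_{k1}}\,y_2^{(H^{2N})_{k2}}\,f^{(H^Na)_k}\,(f')^{-(H^Nb)_k}.
\]
Each $\Phi^ty_k$ is an element of $K^\times$ times a monomial in $y$. For $v\in\cD^\circ$, let $\xi_t\in\Z^2$ be the vector of the orders of $\Phi^ty_1$ and $\Phi^ty_2$ along $v$. Then
\[
\xi_0=0,\qquad \xi_{t+1}=H^{2N}\xi_t+H^N\eta(v\circ\varphi^t).
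\]

As long as the orbit of $v$ stays in $\cD^\circ$, we have $\xi_t=0$ and $v(x_i^t)=0$. Suppose that $t_0\ge0$ is the first time with $v'=v\circ\varphi^{t_0}\in E_+$. For $n\ge1$,
\[
\xi_{t_0+n}=\sum_{m=0}^{n-1}H^{N(2n-2m-1)}\eta(v'\circ\varphi^m).
\]
By lemma \ref{deglemma} there is a constant $C$, independent of $N$ and $v'$, with $|\eta(v'\circ\varphi^m)|\le C^{m+1}$ and $|v'(x_i^n)|\le C^n$. Hence, as $N\to\infty$,
\[
\xi_{t_0+n}=\omega^{N(2n-1)}\bigl(l_+(\eta(v'))\,e_++O(\omega^{-N})\bigr),
\]
uniformly in $n\ge1$ and $v'\in E_+$. For large $N$ both entries of $\xi_{t_0+n}$ exceed $C^n$.

For negative times we use $\xi_t=H^{-2N}\xi_{t+1}-H^{-N}\eta(v\circ\varphi^t)$. The same estimate holds with $E_-$, $-l_-$ and $e_-$ in place of $E_+$, $l_+$ and $e_+$.

So for large $N$ no iterate of $y_1$, $y_2$ or $x_iy_1$ has a pole along an interior divisor. In these $d+2$ variables, $\Phi$ is a Laurentification of $\varphi$.\qed

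\end{document}
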